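# How much countable choice do the separations between LLPO and WKL tolerate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara separated LLPO, robust division, binary expansion, the intermediate value theorem and weak König's lemma over IZF. Under countable choice these principles are equivalent. We show that all his separations persist under a countable choice scheme for arbitrary formulas, which fails in his models. We also determine, for every choice principle in a broad class, exactly which of the five parts of his main theorem persist. For choice from sets omitting a proportion at most $\varepsilon_n$ of a finite set, two parts persist if and only if eventually $\varepsilon_n<1/2$. The other three persist if and only if $\varepsilon_n\to0$.

## 1. Introduction

### 1.1 Previous results

Reals are regular Cauchy sequences. Continuous functions on $[0,1]$ are coded with a modulus of uniform continuity. Unless stated otherwise, trees are detachable subtrees of $2^{<\mathbb N}$.

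LLPO says that a binary sequence with at most one 1 vanishes on all even or on all odd arguments. BE says that every real in $[0,1]$ has a binary expansion. RDIV says that if $0\le x\le y\le1$, then $x=yz$ for some $z\in[0,1]$. IVT is the intermediate value theorem, WKL is weak König's lemma, and MP is Markov's principle.

We use the following principles in the form "every infinite tree of this kind has a path".

| Principle | Kind of tree |
|---|---|
| WKL | arbitrary |
| IVT | convex: every level is a lexicographic interval |
| BE | at most two nodes on each level |
| RDIV | every level is full or a singleton |
| $\mathrm{IVT_{lin}}$ | convex, without infinitely many nodes that have fewer than two children |
| $\mathrm{BE}_{\mathbb Q}$ | exactly two nodes on each positive level, without infinitely many branching nodes |

The tree forms of IVT and BE are due to Berger, Ishihara, Kihara and Nemoto [1]. That of RDIV is used in [9] and is verified in the appendix. For Kihara's auxiliary principles $\mathrm{IVT_{lin}}$ and $\mathrm{BE}_{\mathbb Q}$ we take the tree forms as definitions. They are his $\mathrm{WKL_{clop}}$ and $\mathrm{WKL}_{=2}$ [9, §4.1]. The known implications are

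$$\mathrm{WKL}\to\mathrm{IVT}\to\mathrm{IVT_{lin}}\to\mathrm{RDIV}\to\mathrm{LLPO},$$

$$\mathrm{IVT}\to\mathrm{BE}\to\mathrm{BE}_{\mathbb Q}\to\mathrm{LLPO},\qquad \mathrm{IVT_{lin}}\to\mathrm{BE}_{\mathbb Q}.$$

Countable choice makes all seven principles equivalent [5]. Kihara's main theorem [9, Theorem 1.1] says that the following theories are realizable:

- $\mathbf T_1=\mathrm{IZF}+\mathrm{LLPO}+\neg\mathrm{RDIV}+\neg\mathrm{BE}$;
- $\mathbf T_2=\mathrm{IZF}+\mathrm{RDIV}+\neg\mathrm{BE}$;
- $\mathbf T_3=\mathrm{IZF}+\mathrm{BE}+\neg\mathrm{RDIV}$;
- $\mathbf T_4=\mathrm{IZF}+\mathrm{RDIV}+\mathrm{BE}+\neg\mathrm{IVT}$;
- $\mathbf T_5=\mathrm{IZF}+\mathrm{IVT}+\neg\mathrm{WKL}$.

His proof gives more. Call a set $\mathcal D$ of the seven principles a *configuration* if it is closed under the arrows above, contains LLPO and omits WKL. There are nine configurations. For each he realizes

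$$\mathbf T_{\mathcal D}=\mathrm{IZF}+\mathcal D+\{\neg Q:Q\notin\mathcal D\}.$$

To my knowledge these are the strongest known separations of these principles over IZF. Related work separates hierarchies of logical principles such as $\mathrm{LLPO}_n$ [4, 7, 13], or finds further equivalents of WKL without choice [14].

### 1.2 New results

A *template* is a detachable set $H\subseteq\mathbb N^3$ such that every $H_{n,j}=\{i:(n,j,i)\in H\}$ is inhabited. Its choice principle $\mathrm{AC}(H)$ says that, for every sequence $(A_n)$ of subsets of $\mathbb N$,

$$\forall n\,\exists j\,(H_{n,j}\subseteq A_n)\ \longrightarrow\ \exists f\in\mathbb N^{\mathbb N}\,\forall n\,(f(n)\in A_n).$$

The sets $A_n$ are arbitrary, so by Separation this covers all formulas.

For example, $H_{n,j}=\{j\}$ gives $\mathrm{AC}_{\omega,\omega}$. For $m\ge1$, the template listing the $m$-element subsets of $\{0,\dots,m\}$ gives a principle that we call $\mathsf C_m$. Thus $\mathsf C_1$ is $\mathrm{AC}_{\omega,2}$, and $\mathsf C_2$ is choice when two of three options are correct.

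A family of sets is *$k$-linked* if any $k$ of its members, repetitions allowed, have a common element. A template is *eventually $k$-linked* if there is $N$ such that $(H_{n,j})_j$ is $k$-linked for all $n\ge N$. We consider two axioms of *linked choice*.

- $\mathrm{LC}_2$: $\mathrm{AC}(H)$ holds for every eventually 2-linked template.
- $\mathrm{LC}_\infty$: $\mathrm{AC}(H)$ holds for every template that is eventually $k$-linked for each $k$.

Our metatheory is ZFC. Every Grothendieck topos interprets IZF, and on sentences of higher-order arithmetic this interpretation agrees with the internal logic [3]. By a *model* we mean a nondegenerate Grothendieck topos.

**Theorem A.**

1. For all nine configurations, $\mathbf T_{\mathcal D}+\mathrm{MP}+\mathrm{LC}_\infty$ has a model. In particular, so does $\mathbf T_i+\mathrm{MP}+\mathrm{LC}_\infty$ for $1\le i\le5$.
2. For $i=1,2$, the theory $\mathbf T_i+\mathrm{MP}+\mathrm{LC}_2$ has a model.

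The next theorem shows that this is optimal.

**Theorem B.** For every $m\ge1$, $\mathrm{IZF}+\mathsf C_m$ proves $\mathrm{BE}\to\mathrm{WKL}$.

**Theorem C.** Let $H$ be any template, and let $\ell(H)\in\{1,2,\dots,\infty\}$ be the supremum of those $k$ for which $H$ is eventually $k$-linked. Regard $H$ as a constant in every Grothendieck topos. Whether $\mathbf T_i+\mathrm{AC}(H)$ has a model is given by this table.

| | $\mathbf T_1,\mathbf T_2$ | $\mathbf T_3,\mathbf T_4,\mathbf T_5$ |
|---|---|---|
| $\ell(H)=1$ | no | no |
| $2\le\ell(H)<\infty$ | yes | no |
| $\ell(H)=\infty$ | yes | yes |

The subsets of a $b$-element set that omit exactly $a$ elements are $k$-linked if and only if $ka<b$. Taking $\varepsilon_n=a_n/b_n$ gives the thresholds in the abstract.

We also strengthen Kihara's theorem within his own semantics. Let $\mathrm{LC}^\Pi_m$ be the version of $\mathrm{LC}_m$ for $\Pi^0_1$ sets, stated precisely in Section 6.

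**Theorem D.** Each $\mathbf T_{\mathcal D}+\mathrm{LC}^\Pi_\infty$ is realizable in Kihara's sense. So are $\mathbf T_1+\mathrm{LC}^\Pi_2$ and $\mathbf T_2+\mathrm{LC}^\Pi_2$. The nine interpretations of [9] all refute $\mathrm{LC}^\Pi_\infty$ and $\mathrm{LC}_\infty$.

**Sources of ideas.** Intersection properties as invariants of choice problems appear in Lee and van Oosten [10]. Theorem B is related to Jockusch's theorem that $k$-valued diagonally noncomputable functions compute 2-valued ones, but not uniformly [6]. Lemma 1 is a constructive counterpart of a reduction of Le Roux and Pauly [11]. Our site is a variant of the sites of Stone spaces used for light condensed sets; see [2]. Lemma 7 uses Kumabe's bushy tree method; see [8].

## 2. Proof of Theorem B

We work in IZF. Finite sets and maps between them are given by numerical codes.

**Lemma 1.** Assume BE. For every $k$, each inverse sequence $S_0\leftarrow S_1\leftarrow\cdots$ of inhabited finite sets of size at most $k$ has a thread.

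*Proof.* For $k\le2$, label the elements of each $S_n$ by bits. The finite threads form an infinite tree with at most two nodes per level, so BE applies.

Let $k\ge3$. We recursively partition each $S_n$ into at most $k-1$ blocks of size at most two, so that each block of $S_{n+1}$ maps into a block of $S_n$. Take any such partition of $S_0$. If $S_{n+1}\to S_n$ is injective, use the inhabited preimages of the blocks. Otherwise make the first pair with a common image into one block, and make all other elements singletons.

The sets of blocks form an inverse sequence of sets of size at most $k-1$. By induction it has a thread. This thread is itself an inverse sequence of sets of size at most two, and the case $k=2$ finishes the proof. ∎

Assume BE, hence LLPO, and $\mathsf C_m$. Let $T$ be an infinite tree. Say that $\sigma\in T$ *reaches depth $d$* if it has an extension in $T$ of length $|\sigma|+d$. Write $\sigma\trianglelefteq\tau$ if $\tau$ reaches every depth that $\sigma$ reaches.

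Reaching a depth is decidable and is inherited by smaller depths. So there cannot be both a counterexample to $\sigma\trianglelefteq\tau$ and one to $\tau\trianglelefteq\sigma$. By LLPO, $\trianglelefteq$ is a total preorder. Any $m+1$ distinct nodes $\sigma_0,\dots,\sigma_m$ therefore include a greatest one. Hence

$$\{i\le m:\exists r\le m\,(r\ne i\wedge\sigma_i\trianglelefteq\sigma_r)\}$$

contains an $m$-element subset of $\{0,\dots,m\}$. By $\mathsf C_m$ there is a function $c$ selecting, from each $(m+1)$-element subset of $T$, a node that is $\trianglelefteq$ another member of that subset.

Call a finite set of nodes *viable* if each depth is reached by one of its members. Let $S_0$ consist of the root. To obtain $S_{n+1}$, start with all children in $T$ of members of $S_n$. While more than $m$ nodes remain, apply $c$ to the first $m+1$ and delete the selected node.

Passing to children preserves viability, and so does each deletion. Thus every $S_n$ is inhabited and has at most $m$ elements. Lemma 1, applied to the parent maps, gives a path through $T$. ∎

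For $m=1$ the sets $S_n$ are singletons and Lemma 1 is unnecessary. This recovers the known implication $\mathsf C_1+\mathrm{LLPO}\to\mathrm{WKL}$.

## 3. A transfer theorem

From now on we reason classically. A *space* is a nonempty compact metrizable zero-dimensional space.

Each of our seven principles $P$ has the form

$$\forall x\in2^{\mathbb N}\,\bigl(\eta(x)\to\exists y\in2^{\mathbb N}\,\theta(x,y)\bigr)$$

with $\theta\in\Pi^0_1$. For LLPO, take $\theta$ to be $\forall n\,x(2n+y(0))=0$. Put $D_P=\{x:\eta(x)\}$ and $P(x)=\{y:\theta(x,y)\}$. The set $P(x)$ is nonempty for $x\in D_P$.

A **$P$-extension** of a space $E$ is a space

$$E'=\{(e,y):y\in P(q(e))\},\qquad q:E\to D_P\text{ continuous}.$$

Let $\mathcal H=(\mathcal H_n)$ be a sequence of nonempty finite families of nonempty finite subsets of $\mathbb N$. For $m\in\{2,\infty\}$, say that $\mathcal H$ has *type $m$* if, for each finite $k\le m$, all but finitely many $\mathcal H_n$ are $k$-linked. A *box* is a point $B$ of the compact space $\prod_n\mathcal H_n$. We write $[B]=\prod_nB_n$.

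A **box extension of type $m$** of $E$ is a space

$$E'=\{(e,f):\exists B\ ((e,B)\in R\text{ and }f\in[B])\},$$

where $\mathcal H$ has type $m$, and $R\subseteq E\times\prod_n\mathcal H_n$ is closed and projects onto $E$. For both kinds of extension, the projection $E'\to E$ is onto.

Let $\mathcal P$ be a set of our principles. A *$(\mathcal P,m)$-tower* is a finite sequence

$$2^{\mathbb N}=E_0\leftarrow E_1\leftarrow\dots\leftarrow E_r$$

in which each step is a $P$-extension with $P\in\mathcal P$ or a box extension of type $m$. A map on $E_0$ is also regarded as a map on each $E_i$.

Call $Q$ **$(\mathcal P,m)$-solvable** if, for every continuous $x:2^{\mathbb N}\to D_Q$, some such tower carries a *continuous solution*. This means a continuous $y:E_r\to2^{\mathbb N}$ with $y(e)\in Q(x(e))$ for all $e$.

**Theorem 2.** For each $\mathcal P$ and $m\in\{2,\infty\}$ there is a model of $\mathcal P+\mathrm{MP}+\mathrm{LC}_m$ that satisfies $\neg Q$ whenever $Q$ is not $(\mathcal P,m)$-solvable.

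### 3.1 Adjoining solutions

We build increasing sets of coordinates $\Lambda_\alpha$ and compact sets $\Omega_\alpha$ of $\Lambda_\alpha$-tuples, for $\alpha\le\omega_1$. Each coordinate has a finite *support*. A finite set of coordinates is *saturated* if it contains the initial coordinate $0$ and the supports of its members.

Start with $\Lambda_0=\{0\}$ and $\Omega_0=2^{\mathbb N}$, giving $0$ the support $\{0\}$. For finite $s\subseteq\Lambda_\alpha$, let $\Omega_s$ be the projection of $\Omega_\alpha$ to $s$. At the next step, add the following coordinates.

1. For each $P\in\mathcal P$, each saturated $s\subseteq\Lambda_\alpha$ and each continuous $q:\Omega_s\to D_P$, add a coordinate with support $s$. Its permitted values at $w\in\Omega_\alpha$ are the elements of $P(q(w|s))$.
2. For each $\mathcal H$ of type $m$ and each continuous $B:\Omega_\alpha\to\prod_n\mathcal H_n$, add a coordinate with support $\{0\}$. Its permitted values at $w$ are the elements of $[B(w)]$.

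In (2) the support is trivial, although $B$ may depend on infinitely many earlier coordinates. This is what will give choice for arbitrary formulas.

Let $\Omega_{\alpha+1}$ consist of all points of $\Omega_\alpha$ with all assignments of permitted values to the new coordinates. Take inverse limits at limit stages. All bonding maps are onto, so $\Omega_s$ does not depend on $\alpha$.

Put $\Omega=\Omega_{\omega_1}$. Every finite set of coordinates is contained in a saturated one. Every clopen subset of $\Omega$ depends on finitely many coordinates. Hence every continuous map $\Omega\to\prod_n\mathcal H_n$ factors through some $\Omega_\alpha$ with $\alpha<\omega_1$.

**Lemma 3.** If $s$ is saturated, then $\Omega_s$ is the top of a $(\mathcal P,m)$-tower.

*Proof.* List $s$ in order of introduction, breaking ties arbitrarily. Let $t$ be a nonempty initial segment and $\lambda$ the next coordinate. Coordinates introduced together take their permitted values independently, and later bonding maps are onto. Therefore

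$$\Omega_{t\cup\{\lambda\}}=\{(w|t,y):w\in\Omega,\ y\text{ is permitted for }\lambda\text{ at }w\}.$$

In case (1), $t$ contains the support of $\lambda$, so this is a $P$-extension of $\Omega_t$. In case (2), it is the box extension given by the compact set $R=\{(w|t,B(w)):w\in\Omega\}$. ∎

### 3.2 The site

An object is a pair $(s,X)$, where $s$ is saturated and $X\subseteq\Omega_s$ is nonempty and clopen. We usually write just $X$. Let $\widehat X$ be its preimage in $\Omega$. For saturated $t\supseteq s$, let $X_t$ be its preimage in $\Omega_t$.

The arrows $(t,Y)\to(s,X)$ are all constant maps, together with the projection when $s\subseteq t$ and $Y\subseteq X_t$. These are closed under composition.

A sieve $S$ *covers* $X$ if each $w\in\widehat X$ lies in $\widehat Y$ for some projection $Y\to X$ in $S$. By compactness, finitely many such projections suffice.

This is a Grothendieck topology. The maximal sieve covers, and transitivity holds because projections compose. For stability under a projection, intersect the relevant clopen sets in a common $\Omega_t$. For stability under a constant map, note that its value lifts along some projection in $S$. The constant map therefore belongs to $S$, and the pulled-back sieve is maximal.

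The empty sieve covers no object, so the topos of sheaves is nondegenerate. We use its usual forcing semantics [12, VI.7].

For any topological space $M$, the presheaf $C(-,M)$ of continuous maps is a sheaf. Indeed, given a matching family $(g_u)$, put $g(u(y))=g_u(y)$. Compatibility with constant maps makes $g$ well defined. It is continuous because finitely many of the $u$ together form a surjection of compact Hausdorff spaces, which is a quotient map.

Every element of $C(X,\mathbb N)$ is constant on the pieces of a finite clopen cover. So $C(-,\mathbb N)$ is the natural numbers object. Its countable power $C(-,\mathbb N^{\mathbb N})$ is the internal Baire space.

Suppose $y$ ranges over $\mathbb N$, $2^{\mathbb N}$ or $\mathbb N^{\mathbb N}$. Taking a finite subcover, refining it to a clopen partition of one $X_t$, and patching the witnesses gives

$$X\Vdash\exists y\,\varphi(y)\iff X_t\Vdash\varphi(y)\text{ for some }t\text{ and some continuous }y\text{ on }X_t.\tag{$*$}$$

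Call a formula *simple* if it is built from decidable and $\Sigma^0_1$ arithmetical formulas, with function parameters, using $\wedge$, $\to$ and $\forall n$. Our formulas $\eta$ and $\theta$ are all simple.

**Lemma 4.** A simple formula is forced at $X$ if and only if it is true at every point of $X$.

*Proof.* Decidable arithmetical formulas are evaluated pointwise. For $\Sigma^0_1$ formulas use $(*)$, the surjectivity of $X_t\to X$, and the continuity of the least witness. The cases $\wedge$ and $\forall n$ are immediate.

Pointwise truth of an implication is preserved by restriction along any arrow. By induction it therefore implies that the implication is forced. Conversely, restrict a forced implication along the constant map with value $e$. By induction it is true at $e$. ∎

### 3.3 Proof of Theorem 2

**MP holds.** Its matrix is simple and classically true.

**Each $P\in\mathcal P$ holds.** Suppose $(s,X)\Vdash\eta(x)$. By Lemma 4, $x$ maps $X$ into $D_P$. Extend $x$ to $\Omega_s$ by a constant instance. The corresponding coordinate $\lambda$ of kind (1) is a continuous solution on $X_{s\cup\{\lambda\}}$. Apply Lemma 4 and $(*)$.

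**Unsolvable principles are refuted.** Suppose some object forces $Q$. Restricting along a constant map shows that $(\{0\},2^{\mathbb N})$ forces $Q$. By $(*)$ and Lemma 4, each continuous $x:2^{\mathbb N}\to D_Q$ then has a continuous solution on some $\Omega_t$. By Lemma 3, $Q$ is solvable. So an unsolvable $Q$ is forced nowhere, and $\neg Q$ holds.

**$\mathrm{LC}_m$ holds.** Suppose $(s,X)$ forces that $H$ is a template, that $H$ is eventually $k$-linked for every finite $k\le m$, and that $\forall n\exists j\,(H_{n,j}\subseteq A_n)$. Here $H$ is a continuous map $X\to2^{\mathbb N^3}$, and $A$ is any section of the power object of $\mathbb N^2$.

For each $n$, $(*)$ gives $t_n\supseteq s$ and a continuous $j_n:X_{t_n}\to\mathbb N$ such that

$$X_{t_n}\Vdash H_{n,j_n}\subseteq A_n.\tag{$**$}$$

Let $J_n$ be the finite range of $j_n$. Similarly, $(*)$ and Lemma 4 give numbers $N_k$, for finite $k\le m$, such that $(H_{n,j}(e))_j$ is $k$-linked for all $e\in X$ and $n\ge N_k$. We take $N_1=0$.

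By compactness of $X$, choose $c_n$ so large that, for all $e\in X$, the family

$$v_n(e)=\bigl(H_{n,j}(e)\cap[0,c_n)\bigr)_{j\in J_n}$$

is $k$-linked whenever $k\le\min(m,n+1)$ and $N_k\le n$. In particular its members are nonempty. The map $v_n$ is continuous and has finite range $V_n$.

For $v\in V_n$, put $\mathcal H_{(n,v)}=\{v_j:j\in J_n\}$. Listing the pairs $(n,v)$ in order of $n$ gives a sequence of type $m$. Define a continuous box-valued map on $\Omega$ by

$$B(w)_{(n,v)}=v_{j_n(w)}\qquad(w\in\widehat X),$$

and by a constant outside $\widehat X$. It factors through some $\Omega_\alpha$ with $\alpha<\omega_1$, so it has a coordinate $\lambda$ of kind (2). The set $s\cup\{\lambda\}$ is saturated. On the cover $X'=X_{s\cup\{\lambda\}}$ of $X$, define the continuous map

$$f(e,g)(n)=g(n,v_n(e)).$$

Fix $n$. At every point of $X_{t_n\cup\{\lambda\}}$ we have $f(n)\in H_{n,j_n}$. By Lemma 4 and $(**)$, this object forces $f(n)\in A_n$. It covers $X'$, so $X'\Vdash f(n)\in A_n$.

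This holds for every $n$. Hence $X\Vdash\exists f\,\forall n\,(f(n)\in A_n)$. ∎

## 4. Unsolvability

**Proposition 5.** In each row, $Q$ is not $(\mathcal P,m)$-solvable.

| Row | $Q$ | $\mathcal P$ | $m$ |
|---|---|---|---|
| 1 | RDIV | LLPO | 2 |
| 2 | BE | LLPO, RDIV, $\mathrm{BE}_{\mathbb Q}$, $\mathrm{IVT_{lin}}$ | 2 |
| 3 | RDIV | LLPO, $\mathrm{BE}_{\mathbb Q}$, BE | $\infty$ |
| 4 | IVT | LLPO, RDIV, $\mathrm{BE}_{\mathbb Q}$, $\mathrm{IVT_{lin}}$, BE | $\infty$ |
| 5 | $\mathrm{BE}_{\mathbb Q}$ | LLPO, RDIV | $\infty$ |
| 6 | $\mathrm{IVT_{lin}}$ | LLPO, RDIV, $\mathrm{BE}_{\mathbb Q}$, BE | $\infty$ |
| 7 | WKL | the other six principles | $\infty$ |

We use four elementary facts about extensions $E'\to E$. All sections are continuous.

**(E1)** An LLPO-extension has sections over two closed sets covering $E$. They are given by the constant answers.

**(E2)** An RDIV-extension has sections over a closed set and over its complement. Use a constant path where the tree is full, and the unique path elsewhere.

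**(E3)** Extensions for LLPO, RDIV, $\mathrm{BE}_{\mathbb Q}$ and $\mathrm{IVT_{lin}}$ have sections over countably many closed sets covering $E$.

- For RDIV use the conditions "the tree is full" and "level $n$ is a singleton", $n\ge1$.
- For $\mathrm{BE}_{\mathbb Q}$ use "no node of length at least $n$ branches". Under this condition the leftmost path is continuous.
- For $\mathrm{IVT_{lin}}$ use "$\sigma0^\omega$ is a path", for $\sigma\in2^{<\mathbb N}$.

**(E4)** Extensions for BE and $\mathrm{BE}_{\mathbb Q}$ are at most two-to-one.

We also use that every nonempty closed subset of $2^{\mathbb N}$ is a retract of $2^{\mathbb N}$.

### 4.1 Rows 1–4: crowded sets

For a space $E$ with a continuous map $x:E\to D_Q$, put

$$U(E)=\{(e,z)\in E\times2^{\mathbb N}:Q(x(e))=\{z\}\}.$$

For an extension $E'$, the set $U(E')$ is the preimage of $U(E)$.

A nonempty closed set $W\subseteq\overline{U(E)}$ is **$k$-crowded** if every nonempty relatively open subset of $W$ contains $k$ distinct points with the same first coordinate. It is **tight** if $W\cap U(E)$ is dense in $W$. Both properties pass to nonempty relatively clopen subsets.

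The graph of a continuous solution on $E$ contains $\overline{U(E)}$. So a 2-crowded set rules out a continuous solution.

**Lemma 6.** Let $E'$ be an extension of $E$.

(a) Under (E1), if $E$ has a $k$-crowded set, so does $E'$.

(b) Under (E3), if $E$ has a tight $k$-crowded set, so does $E'$.

(c) Under (E4), if $E$ has a $2k$-crowded set, then $E'$ has a $k$-crowded set.

(d) For a box extension of type $m\ge k$, if $E$ has a $k$-crowded set, so does $E'$.

In (c) and (d), tightness can be preserved.

*Proof.* Let $W$ be the given set.

(a) If $E=C_0\cup C_1$, then $\overline{U(E)}=\overline{U(C_0)}\cup\overline{U(C_1)}$. One of these two closed sets contains a nonempty relatively clopen $W_1\subseteq W$. The section over $C_i$ embeds $W_1$ in $\overline{U(E')}$ and preserves equality of first coordinates. Its image is $k$-crowded.

(b) Let $(C_i)$ be the countable closed cover. By Baire's theorem, some $C_i\times2^{\mathbb N}$ contains a nonempty relatively clopen $W_1\subseteq W$. Tightness gives $W_1\subseteq\overline{U(C_i)}$. Its image under the section is tight and $k$-crowded.

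For (c) and (d) we use a standard observation. If $p:K\to W$ is a continuous surjection of compact Hausdorff spaces, there is a minimal closed $K_0\subseteq K$ mapping onto $W$. It satisfies:

> (†) Every nonempty relatively open $O\subseteq K_0$ contains all points of $K_0$ over some nonempty relatively open $O'\subseteq W$.

Indeed, $O'=W\setminus p(K_0\setminus O)$ is nonempty by minimality.

(c) By compactness, $\overline{U(E')}$ maps onto $\overline{U(E)}$. Choose a minimal closed $W'\subseteq\overline{U(E')}$ with image $W$. Given a nonempty relatively open $O\subseteq W'$, take $O'$ as in (†), and take $2k$ distinct points $(e,z_i)\in O'$.

Their lifts in $W'$ lie in $O$. Since $e$ has at most two preimages, $k$ of these lifts have the same first coordinate. If $W$ is tight, then $O'$ meets $U(E)$, so $O$ meets $U(E')$.

(d) Let $K$ be the closure of

$$\{(e,z,B):(e,z)\in U(E),\ (e,B)\in R\}.$$

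It projects onto $\overline{U(E)}$. Choose a minimal closed $K_0\subseteq K$ with image $W$, and put

$$W'=\{((e,f),z):\exists B\ ((e,z,B)\in K_0\text{ and }f\in[B])\}.$$

This is a nonempty compact subset of $E'\times2^{\mathbb N}$. If boxes $B^r$ converge to $B$ and $f\in[B]$, then there are $f^r\in[B^r]$ converging to $f$. Hence $W'\subseteq\overline{U(E')}$.

Fix $((e,f),z)\in W'$, witnessed by $B$. A basic neighbourhood of this point is specified by an open set $O\ni(e,z)$ and an initial segment $f|N$. Increase $N$ so that $\mathcal H_n$ is $k$-linked for all $n\ge N$. Apply (†) to

$$\{(e',z',B')\in K_0:(e',z')\in O,\ B'|N=B|N\}.$$

The resulting $O'$ contains $k$ distinct points $(e',z_1),\dots,(e',z_k)$. Lift them to points $(e',z_i,B^i)\in K_0$. All the $B^i$ agree with $B$ below $N$. By linkedness, some $f'\in\bigcap_i[B^i]$ extends $f|N$.

The $k$ points $((e',f'),z_i)$ lie in $W'$ and in the given neighbourhood. So $W'$ is $k$-crowded. If $W$ is tight, lifting one point of $O'\cap U(E)$ in the same way shows that $W'$ is tight. ∎

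It remains to find initial crowded sets. For $Q\in\{\mathrm{RDIV},\mathrm{BE},\mathrm{IVT}\}$ the set $D_Q$ is closed. Let $x:2^{\mathbb N}\to D_Q$ be a retraction. A crowded set for $D_Q$ is then also one for $2^{\mathbb N}$.

If $z$ is a path through $T\in D_Q$, then $(T,z)\in\overline{U(D_Q)}$. To see this, keep $T$ up to a high level and keep only $z$ above it.

For RDIV, it follows that $\{2^{<\mathbb N}\}\times2^{\mathbb N}$ is $k$-crowded for every $k$.

For BE and IVT, take the tight set $W=\overline{U(D_Q)}$. Given $(T,z)\in W$ and $N$, change $T$ above level $N$ as follows.

- For BE, keep exactly the two paths $(z|N)\,i\,0^\omega$, for $i<2$.
- For IVT, keep exactly the extensions of $z|N$.

The new tree is in $D_Q$. Paired with any of its paths, it is close to $(T,z)$ when $N$ is large. Thus $W$ is 2-crowded for BE, and $k$-crowded for every $k$ for IVT.

Row 1 now follows from (a) and (d), and row 2 from (b) and (d). For rows 3 and 4, given a tower with $r$ steps, start with a $2^{r+1}$-crowded set. Use (a), (c), (d) for row 3, and (b), (c), (d) for row 4. In every case the top of the tower has a 2-crowded set.

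### 4.2 Rows 5 and 6: finite ranks

For a metrizable $Y$ with a continuous map $x:Y\to D_Q$, define $F_k^0(Y)=Y$. Put $e\in F_k^{d+1}(Y)$ if there are pairwise disjoint clopen sets $V_1,\dots,V_k\subseteq2^{\mathbb N}$ such that, for each $i$,

$$e\in\overline{\{e'\in F_k^d(Y):Q(x(e'))\subseteq V_i\}}.$$

Call $Y$ **$k$-deep** if every $F^d_k(Y)$ is nonempty. A continuous solution makes $F_2^1(Y)$ empty, so a 2-deep $Y$ has none.

Continuous maps commuting with $x$ send $F_k^d$ into $F_k^d$. Also $F_k^d(O)=O\cap F_k^d(Y)$ for open $O\subseteq Y$. Both facts follow by induction on $d$.

*LLPO- and RDIV-extensions preserve $k$-depth.* Let $E$ be $k$-deep and $C\subseteq E$ closed. If $E\setminus C$ is not $k$-deep, then $F_k^d(E)\subseteq C$ for some $d$. Induction gives $F_k^{d+j}(E)\subseteq F_k^j(C)$, so $C$ is $k$-deep. Thus $C$ or its complement is $k$-deep. It follows that every finite closed cover of $E$ has a $k$-deep member. Now use the sections in (E1) and (E2).

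*An at most two-to-one extension of a $2k$-deep space is $k$-deep.* We show by induction that each $e\in F_{2k}^d(E)$ has a lift in $F_k^d(E')$. At a successor step, take a sequence converging to $e$ for each of the $2k$ sets $V_i$, and lift its terms by the induction hypothesis. By compactness, each lifted sequence accumulates at a lift of $e$. One lift of $e$ serves for at least $k$ indices $i$.

*Box extensions of type $\infty$ preserve $k$-depth.* Fix $d$, and choose $N$ so that $\mathcal H_n$ is $k^d$-linked for all $n\ge N$. The finitely many closed sets

$$E_\beta=\{e:\exists B\ ((e,B)\in R,\ B|N=\beta)\}$$

cover $E$, so one of them is $k$-deep. Restrict $E$ to this set and $R$ to the boxes extending $\beta$. This only shrinks $E'$. Now any $k^d$ of the sets $[B]$ under consideration have a common point.

We claim that, for $j\le d$ and $e\in F_k^j(E)$, there are $k^j$ boxes $B$ with $(e,B)\in R$ such that every common point $f$ of these boxes satisfies $(e,f)\in F_k^j(E')$. For $j=0$ this is clear.

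Let $j<d$ and $e\in F_k^{j+1}(E)$, witnessed by $V_1,\dots,V_k$. For each $i$, choose points $e_{i,r}\in F_k^j(E)$ converging to $e$ with $Q(x(e_{i,r}))\subseteq V_i$. Pass to a subsequence along which their $k^j$-tuples of boxes converge. The $k$ limit tuples give $k^{j+1}$ boxes. All are related to $e$ by $R$, since $R$ is closed.

Let $f$ be a common point of these boxes. The intersection of the boxes attached to $e_{i,r}$ is a nonempty product set. As $r\to\infty$, its factors contain the values of $f$ on longer and longer initial segments. It therefore contains points $f_{i,r}$ converging to $f$. By induction $(e_{i,r},f_{i,r})\in F_k^j(E')$, so $(e,f)\in F_k^{j+1}(E')$.

This proves the claim. Taking $j=d$ gives $F_k^d(E')\ne\varnothing$.

Rows 5 and 6 now follow, using retractions, once we find a compact 2-deep subset of $D_{\mathrm{BE}_{\mathbb Q}}$ and a compact subset of $D_{\mathrm{IVT_{lin}}}$ that is $k$-deep for all $k$.

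- For $\mathrm{BE}_{\mathbb Q}$, consider trees with exactly two nodes on each positive level. A *change* occurs at level $n>0$ if a node of that level branches.
- For $\mathrm{IVT_{lin}}$, consider trees in which each level $n>0$ consists either of all one-bit extensions of the nodes of level $n-1$, or of just one of them. A *change* occurs in the second case.

In both cases keep only the trees satisfying this condition: if the first change is at level $n$, there are at most $n$ changes. These trees form a closed set $K\subseteq D_Q$. The *budget* of a tree whose first change is at level $n$ is $n$ minus its number of changes. Budgets can be arbitrarily large.

Suppose $T$ has positive budget and $z$ is a path through $T$. One further change at a very high level gives a tree in $K$ that is close to $T$, has all its paths close to $z$, and has budget smaller by one.

For $\mathrm{BE}_{\mathbb Q}$ each tree in $K$ has two paths. For $\mathrm{IVT_{lin}}$ each has infinitely many. By induction, a tree with budget at least $d$ lies in $F_2^d(K)$ in the first case, and in every $F_k^d(K)$ in the second. This proves rows 5 and 6.

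### 4.3 Row 7

For $Z\in2^{\mathbb N}$, let $T^Z$ be the usual tree whose paths are the $g\in2^{\mathbb N}$ with $g(a)\ne\varphi_a^Z(a)$ whenever the right side converges. The map $Z\mapsto T^Z$ is continuous, and $Z$ computes no path through $T^Z$.

**Lemma 7.** Suppose $Y\ge_TZ$ computes no path through $T^Z$. Let $\mathcal H$ be $Y$-computable and of type $\infty$, and let $B$ be any box. Then there is $f\in[B]$ such that $Y\oplus f$ computes no path through $T^Z$.

*Proof.* Let $\sigma\in\mathbb N^{<\mathbb N}$, and suppose $\mathcal H_n$ is $k$-linked for all $n\ge|\sigma|$. A *$k$-bush with stem $\sigma$* is a tree $S\subseteq\mathbb N^{<\mathbb N}$ such that:

- $\sigma\in S$, and all nodes of $S$ are comparable with $\sigma$;
- for each $\tau\in S$ extending $\sigma$, the set $\{a:\tau a\in S\}$ is an intersection of $k$ members of $\mathcal H_{|\tau|}$.

Bushes have no dead ends. For fixed $k$ and $\sigma$ they form a $\Pi^0_1(Y)$ subset of Cantor space.

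Start with the tree of $[B]$, which is a 1-bush. We treat each Turing functional $\Psi$ in turn. Given a $k$-bush $S$, first restrict it to a longer stem $\sigma$ such that $\mathcal H_n$ is $3k$-linked for all $n\ge|\sigma|$.

Call $(a,i)$ *unavoidable* if every $k$-bush with stem $\sigma$ contains a node $\tau\supseteq\sigma$ with $\Psi^{Y\oplus\tau}(a){\downarrow}=i$. By compactness, this relation is c.e. in $Y$.

Suppose that for some $a$ neither $(a,0)$ nor $(a,1)$ is unavoidable. Intersect $S$ with two bushes witnessing this. The result is a $3k$-bush along whose paths $\Psi$ has no binary value at $a$.

Otherwise $Y$ computes a $g\in2^{\mathbb N}$ such that every $(a,g(a))$ is unavoidable. By hypothesis $g(a)=\varphi_a^Z(a)$ for some $a$. Restrict $S$ to a stem $\tau$ with $\Psi^{Y\oplus\tau}(a){\downarrow}=g(a)$.

In either case, $\Psi^{Y\oplus f}$ is not a path through $T^Z$ for any path $f$ of the new bush. The union of all the stems is the required $f$. ∎

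Suppose a tower as in row 7 has a continuous solution for $x(Z)=T^Z$. Each continuous map involved is computable relative to some oracle. Choose $Z$ relative to which the solution, the finitely many maps $q$, and the finitely many sequences $\mathcal H$ are all computable.

We lift the point $Z\in E_0$ through the tower so that it never computes a path through $T^Z$. At a box extension, choose any $B$ related to the current point and apply Lemma 7.

At a $P$-extension, choose a solution computable from the instance. This is trivially possible for LLPO. A tree with at most two paths computes each of them. The remaining trees are convex and have two paths splitting at some node $\sigma$, so $\sigma10^\omega$ is a path.

At the top of the tower, the solution map computes a path through $T^Z$ from the lifted point. This contradiction completes the proof of Proposition 5. ∎

## 5. Proofs of Theorems A and C

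**Proof of Theorem A.** Let $\mathcal D$ be a configuration and $Q\notin\mathcal D$. Since $\mathcal D$ is closed under the known implications, it is contained in the set $\mathcal P$ listed for $Q$ among rows 2–7. Sequences of type $\infty$ also have type 2. Hence $Q$ is not $(\mathcal D,\infty)$-solvable, and Theorem 2 gives part 1.

For part 2, apply Theorem 2 with $m=2$. For $\mathbf T_1$, take $\mathcal P=\{\mathrm{LLPO}\}$ and use rows 1 and 2. For $\mathbf T_2$, take $\mathcal P=\{\mathrm{RDIV}\}$ and use row 2. ∎

**Proof of Theorem C.** In a Grothendieck topos, the natural numbers object is a countable coproduct of terminal objects. Consequently, true prenex arithmetical statements about external sequences hold internally. In particular, eventual linkedness of $H$ holds internally when it is true. The positive entries of the table therefore follow from Theorem A.

Suppose $\ell(H)=m<\infty$. There are $n_0<n_1<\cdots$ and indices $j_{t,0},\dots,j_{t,m}$ such that

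$$\bigcap_{i\le m}H_{n_t,j_{t,i}}=\varnothing\quad\text{for every }t.$$

We show internally that $\mathrm{AC}(H)$ implies $\mathsf C_m$. Suppose that for each $t$ there is $r\le m$ with $\{0,\dots,m\}\setminus\{r\}\subseteq G_t$. Put

$$A_{n_t}=\{a:\forall i\le m\ (a\notin H_{n_t,j_{t,i}}\to i\in G_t)\},$$

and put $A_n=\mathbb N$ for all other $n$. For $r$ as above, $H_{n_t,j_{t,r}}\subseteq A_{n_t}$. So $\mathrm{AC}(H)$ gives a choice function $f$ for $(A_n)$. Sending $t$ to the least $i$ with $f(n_t)\notin H_{n_t,j_{t,i}}$ gives a choice function for $(G_t)$.

Each of $\mathbf T_3,\mathbf T_4,\mathbf T_5$ proves $\mathrm{BE}\wedge\neg\mathrm{WKL}$, so it contradicts $\mathsf C_m$ by Theorem B. All five theories prove $\mathrm{LLPO}\wedge\neg\mathrm{WKL}$, so they all contradict $\mathsf C_1$. This gives the negative entries. ∎

## 6. Realizability

An instance of $\mathrm{LC}^\Pi_m$ consists of:

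- a sequence $\mathcal H$ as in Section 3, with numbers $N_k$ such that $\mathcal H_n$ is $k$-linked for $n\ge N_k$, for each finite $k\le m$;
- a uniformly $\Pi^0_1$ sequence $(A_n)$, with a function parameter, such that $\forall n\,\neg\forall G\in\mathcal H_n\,\neg(G\subseteq A_n)$.

The principle asserts that $(A_n)$ has a choice function. It follows from $\mathrm{LLPO}+\mathrm{LC}_m$, because LLPO removes double negations from finite disjunctions of $\Pi^0_1$ formulas.

This principle and our seven principles are *tidy* in Kihara's sense: their hypotheses and solution conditions are almost negative. As multifunctions, they are all Weihrauch reducible to WKL.

We use the following result of Kihara [9, §5.2]. Let $F\le_{\mathrm W}\mathrm{WKL}$ have nonempty values. Then $F^\diamond$-realizability over the Kleene–Vesley algebra validates IZF and every tidy principle Weihrauch reducible to $F$. It also validates $\neg Q$ for tidy $Q$ unless some continuous strategy solves $Q$ by queries to $F$, halting on every legal sequence of answers.

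**Proof of Theorem D.** Let $F$ be the disjoint union of $\mathrm{LC}^\Pi_m$ and the members of $\mathcal P$. For the positive assertions, by the proof of Theorem A, it suffices to show that a continuous strategy solving $Q$ from $F$ makes $Q$ $(\mathcal P,m)$-solvable.

Given a continuous $x:2^{\mathbb N}\to D_Q$, we run the strategy at all points while building a tower. Suppose the answers given so far are continuous on the current space $E$. Then $E$ splits into finitely many clopen pieces, according to whether the strategy has halted and which principle it queries next. Extend each query to $E$ by a constant instance, and answer these queries in turn.

A query to $P\in\mathcal P$ has a continuous answer on a $P$-extension.

For a query to $\mathrm{LC}^\Pi_m$, compactness shows that each $\mathcal H_n(e)$ takes finitely many values $v$ and that each $N_k(e)$ is bounded. The families $v$, indexed by the pairs $(n,v)$, therefore form a sequence of type $m$. The set

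$$R=\{(e,B):\forall n\ B_{(n,\mathcal H_n(e))}\subseteq A_n(e)\}$$

is closed and projects onto $E$. On its box extension, $(e,g)\mapsto\bigl(g(n,\mathcal H_n(e))\bigr)_n$ is a continuous answer.

Suppose the compact set of unfinished positions were nonempty after every round. The inverse limit of these sets would then give an infinite legal play, which is impossible. So the strategy halts everywhere on some finite tower, and its output is a continuous solution.

Finally, consider the nine oracles of [9]. Each of their instances has a solution computable from that instance, as in Section 4.3. Thus a $Z$-computable strategy using one of them, on a $Z$-computable input, can be made to return a $Z$-computable answer.

Let $\mathcal H_n$ consist of the $(n+1)$-element subsets of $\{0,\dots,n+1\}$, and put

$$A_n=\{i:\neg(\varphi^Z_n(n){\downarrow}=i)\}.$$

This is a $Z$-computable instance of $\mathrm{LC}^\Pi_\infty$ with no $Z$-computable solution. Every continuous strategy is computable in some $Z$, so none solves $\mathrm{LC}^\Pi_\infty$ from those oracles. Kihara's interpretations therefore refute $\mathrm{LC}^\Pi_\infty$. They satisfy LLPO, so they also refute $\mathrm{LC}_\infty$. ∎

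## Appendix: the tree form of RDIV in IZF

Assume the tree form. Put $\rho(p)=\frac13\sum_np(n)(2/3)^n$. Since $[0,2/3]$ and $[1/3,1]$ overlap, rational approximations to any real in $[0,1]$ explicitly produce a $\rho$-preimage of it.

Given $0\le x\le y\le1$, keep the levels of a tree full until the approximations show $y>0$. From then on, keep only the initial segments of the $\rho$-preimage of $x/y$. Let $p$ be a path and put $z=\rho(p)$. If $|x-yz|>0$, then $y>0$, so $z=x/y$, a contradiction. Hence $x=yz$.

Conversely, assume RDIV. Let $T$ be an infinite tree whose levels are full or singletons. Put $c(p)=\sum_n2p(n)3^{-n-1}$. If $n$ is the first level that is not full and $\sigma$ is its node, put $y_n=2^{-n}$ and $x_n=2^{-n}c(\sigma0^\omega)$. For all other $n$, put $x_n=y_n=0$.

RDIV gives $z$ with $\sum x_n=z\sum y_n$. Comparing approximations of $z$ with successive middle-third gaps produces $p'\in2^{\mathbb N}$ such that $p'=p$ whenever $z=c(p)$. In particular, $p'$ extends $\sigma$ if $\sigma$ exists. Let $g(n)=p'(n)$ if level $n+1$ is full, and otherwise let $g(n)$ be the last bit of its unique node. Then $g$ is a path through $T$.
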